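\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ii}{\mathrm i}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nmax}[1]{\lVert #1\rVert_{\max}}
\newcommand{\nrc}[1]{\lVert #1\rVert_{1\vee\infty}}
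\newcommand{\nav}[1]{\lVert #1\rVert_{\mathrm{av}}}
\newcommand{\nhs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A Short Proof of the Local Law for\\ Random Matrices with Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bulk local law of Ajanki, Erd\H os and Kr\"uger for self-adjoint random matrices with fast decaying correlations, and of their stability theorem for the Matrix Dyson Equation. Hypotheses and conclusions are unchanged. Stability is reduced by subordination to a geometric series and one scalar inequality. The entrywise and the averaged error bounds come from one moment estimate, based on a Taylor expansion with a second order remainder.
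\end{abstract}

\noindent{\bf AMS Subject Classification (2020):} \texttt{60B20}, \texttt{15B52}.

\section{Introduction}

Wigner, Dyson and Mehta predicted that the local eigenvalue statistics of a large self-adjoint random matrix $H$ depend only on its symmetry class. For mean field ensembles, the part of the proof that is sensitive to the model is the \emph{local law}. It says that the resolvent $G(\zeta)=(H-\zeta)^{-1}$ is close to a deterministic matrix $M(\zeta)$ once $\im\zeta$ is slightly larger than the eigenvalue spacing $1/N$. Local laws were obtained first for Wigner matrices \cite{ESY} and then for independent entries with more general variances \cite{EYY,AEK2}. In all these cases $M$ is diagonal.

Ajanki, Erd\H os and Kr\"uger \cite{AEK} replaced independence by a general fast decay of correlations. A locally translation invariant class was treated independently by Che \cite{Che}. The matrix $M$ now solves the \emph{Matrix Dyson Equation} (MDE)
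\[
-M^{-1}=\zeta-A+\cS[M],\qquad A:=\E H,\qquad \cS[R]:=\E\,(H-A)R(H-A).
\]
The resolvent solves the same equation up to a random error $D$, so one has to show that the MDE is stable and that $D$ is small. In \cite{AEK} stability is derived from a balanced polar decomposition of $M$, a spectral gap for a Perron--Frobenius operator and a rotation-inversion lemma. The error is controlled through expansions in minors, large deviation bounds for dependent variables and a separate combinatorial proof of fluctuation averaging.

Two other approaches have appeared since. Erd\H os, Kr\"uger and Schr\"oder \cite{EKS} allow slower decay and general expectations. They keep the stability analysis of \cite{AEK} and bound $D$ by a multivariate cumulant expansion, organized by Feynman diagrams. Erd\H os, Henheik and Riabov \cite{EHR} avoid the diagrams and cover the whole spectrum by alternating a characteristic flow with a Green function comparison. They assume a nondegeneracy condition (fullness) stronger than that of \cite{AEK}, as well as exact independence of distant entries.

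In this paper we prove the local law of \cite{AEK} (Theorem~\ref{thm:ll} below) and the stability theorem behind it (Theorem~\ref{thm:stab}) without these tools. We do not treat the extensions in \cite{EKS,EHR}. The proof rests on two observations.

First, the flatness assumption on $\cS$ lets us write it as a multiple of the trace plus a positivity preserving operator. The second summand contributes a strict contraction to the linearized equation, in a norm weighted by $\im M$. The first has rank one. Stability is therefore decided by a single number, and the real part of that number is visibly positive.

Second, the moments of $D$ can be estimated by one approximate Gaussian integration by parts whose remainder is never expanded. The resolvent hardly changes when we alter the few entries that are correlated with a given one. Hence the remainder can be bounded by the Ward identity, like the main term. This leaves five terms, and the same five estimates give both the entrywise bound and fluctuation averaging.

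Several ingredients are borrowed. The division into stability and error estimates is that of \cite{AEK}. Subordination and the scalar inequality come from Biane's analysis of free convolution with a semicircle law \cite{Biane}. The weighted contraction is a linear version of the fixed point argument of \cite{HRS}; a similar spectral radius bound appears in \cite{CKMYZ}. Integration by parts for resolvents goes back to \cite{KKP}, and recursive moment estimates to \cite{HK,LS}. The work closest to our Section~\ref{sec:error} is that of He, Knowles and Rosenthal \cite{HKR}, who bound the same error matrix, isotropically, for independent entries. Their self-improving bounds and second cumulant expansion are not needed for the estimates we require. Nested dependency neighbourhoods are standard in Stein's method \cite{CS} and are used in \cite[Section~7.2]{AEK} for a different purpose. The induction on scales is taken from \cite{BKY,BK}.

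The results are stated in Section~\ref{sec:results}. Section~\ref{sec:ll} deduces the local law from stability and the bound on $D$. These two inputs are proved in Sections~\ref{sec:mde} and~\ref{sec:error}, which do not depend on each other. The appendix contains a Combes--Thomas estimate.

\section{Main results}\label{sec:results}

\subsection{The Matrix Dyson Equation}

For $R\in\C^{N\times N}$ let $\avg R:=N^{-1}\tr R$ and $\im R:=(R-R^*)/2\ii$. We write $\norm R$ for the operator norm, $\nhs R:=(\tr R^*R)^{1/2}$ and $\nmax R:=\max_{x,y}|R_{xy}|$. The largest $\ell^1$-norm of a row is $\norm R_\infty$, that of a column is $\norm R_1$, and $\nrc R$ is the larger of the two. Then
\[
\nmax R\le\norm R\le\nrc R,\qquad \max\{\nmax{RT},\nmax{TR}\}\le\nrc R\nmax T .
\]
Scalars are identified with multiples of the identity matrix, and $\Hp$ is the upper half plane.

A \emph{data pair} $(A,\cS)$ consists of a matrix $A=A^*$ and a linear operator $\cS$ on $\C^{N\times N}$ that preserves positive semidefiniteness and is self-adjoint for the scalar product $\avg{R^*T}$. Thus $\cS[R^*]=\cS[R]^*$ and $\avg{R\,\cS[T]}=\avg{\cS[R]T}$. The associated MDE is
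\begin{equation}\label{MDE}
-M(\zeta)^{-1}=\zeta-A+\cS[M(\zeta)],\qquad \im M(\zeta)>0,\qquad\zeta\in\Hp .
\end{equation}
Beyond elementary analysis and linear algebra, we use three known facts.
\begin{itemize}
\item[(F1)] For every data pair and every $\zeta\in\Hp$, \eqref{MDE} has exactly one solution, and it is holomorphic in $\zeta$ (\cite{HRS}; see also \cite[Theorem~3.1]{Mai}).
\item[(F2)] A holomorphic $f:\Hp\to\Hp$ with $\ii\eta f(\ii\eta)\to-1$ as $\eta\to\infty$ is the Stieltjes transform $\int(t-\zeta)^{-1}\mu(dt)$ of a probability measure $\mu$ on $\R$ (Nevanlinna).
\item[(F3)] A positivity preserving linear map $\mathcal T$ on $\C^{N\times N}$ satisfies $\norm{\mathcal T[R]}\le\norm{\mathcal T[1]}\norm R$ for all $R$ (Russo--Dye; \cite[Corollary~2.9]{Paulsen}).
\end{itemize}
Since $\im K\ge c>0$ implies $\norm{K^{-1}}\le1/c$, we have $\norm{M(\zeta)}\le1/\im\zeta$. By \eqref{MDE}, $\ii\eta M(\ii\eta)\to-1$. So (F2) applies to $u^*Mu$ for unit vectors $u$, and to $m:=\avg M$. We denote the support of the measure representing $m$ by $\supp\rho$, and set
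\[
\rho(\zeta):=\pi^{-1}\im m(\zeta),\qquad \D_\delta:=\{\zeta\in\Hp:\rho(\zeta)+\dist(\zeta,\supp\rho)>\delta\}.
\]

Throughout, the index set $\X=\{1,\dots,N\}$ carries a pseudometric $d$ with values in $[0,\infty]$, whose closed balls satisfy
\begin{equation}\label{vol}
|B_\tau(x)|\le\tau^P,\qquad\tau\ge2,\ x\in\X .
\end{equation}
In particular $\sum_y(1+d(x,y))^{-s}\le C(s,P)$ for $s>P$. For a positive sequence $\underline\pi=(\pi(\nu))_{\nu\ge0}$ put
\[
\norm R_{\underline\pi}:=\sup_{\nu\ge1}\max_{x,y}\Big(\frac{\pi(\nu)}{(1+d(x,y))^\nu}+\frac{\pi(0)}N\Big)^{-1}|R_{xy}| .
\]
The assumptions on the data pair are the following.
\begin{itemize}
\item[\bf A1] \emph{Flatness:} $p_1\avg R\le\cS[R]\le P_1\avg R$ for all $R\ge0$, where $p_1,P_1>0$.
\item[\bf A2] \emph{Decay:} $\norm A_{\underline\pi_1}\le1$ and $\norm{\cS[R]}_{\underline\pi_2}\le\nmax R$ for all $R$.
\end{itemize}
We call $P,p_1,P_1,\underline\pi_1,\underline\pi_2$ the \emph{model parameters}. The first result combines Theorems~2.5 and~2.6 of \cite{AEK}.

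\begin{theorem}[Stability]\label{thm:stab}
Assume {\bf A1} and {\bf A2}, and let $\delta>0$. There are $c_1,c_2,C>0$ and a positive sequence $\underline\gamma$, depending only on $\delta$ and the model parameters, such that the following holds for all $\zeta\in\D_\delta$, with $M=M(\zeta)$.
\begin{itemize}
\item[(i)] $\norm M_{\underline\gamma}\le1$.
\item[(ii)] If $\nmax D\le c_1$, then the equation
\begin{equation}\label{pert}
-1=(\zeta-A+\cS[\fG])\fG+D
\end{equation}
has exactly one solution $\fG=\fG(D)$ with $\nmax{\fG-M}\le c_2$. The map $\fG$ is analytic, and $\nmax{\fG(D_1)-\fG(D_2)}\le C\nmax{D_1-D_2}$.
\item[(iii)] There is a linear operator $\cZ$ with $\norm{\cZ[R]}_{\underline\gamma}+\norm{\cZ^*[R]}_{\underline\gamma}\le\nmax R$ for all $R$, such that
\[
\nmax{\fG(D)-M-MD-\cZ[D]}\le C\nmax D^2 .
\]
In particular, the derivative of $\fG$ at $0$ is $R\mapsto MR+\cZ[R]$.
\end{itemize}
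\end{theorem}

\subsection{Random matrices with correlations}

Let $H=A+N^{-1/2}W$ be a real symmetric or complex Hermitian random matrix, where $A=\E H$ and $W=(w_{xy})$. Let $M$ solve \eqref{MDE} with $\cS[R]:=N^{-1}\E\,WRW$. We impose the conditions of \cite{AEK}, for all integers $\nu\ge1$ and all $x,y\in\X$.
\begin{itemize}
\item[\bf B1] \emph{Moments:} $\E|w_{xy}|^\nu\le\kappa_1(\nu)$.
\item[\bf B2] \emph{Decay of the expectation:} $|A_{xy}|\le\kappa_2(\nu)(1+d(x,y))^{-\nu}$.
\item[\bf B3] \emph{Decay of correlations:} Let $\mathcal A_1,\mathcal A_2\subseteq\X^2$ be invariant under $(x,y)\mapsto(y,x)$, and let $\phi_i:\C^{\mathcal A_i}\to\R$ be smooth. Then
\[
|\Cov(\phi_1(W_{\mathcal A_1}),\phi_2(W_{\mathcal A_2}))|\le\kappa_3(\nu)\frac{\norm{\nabla\phi_1}_\infty\norm{\nabla\phi_2}_\infty}{(1+d_2(\mathcal A_1,\mathcal A_2))^\nu}.
\]
Here $W_{\mathcal A}=(w_{xy})_{(x,y)\in\mathcal A}$, $d_2((x,y),(u,v)):=\max\{d(x,u),d(y,v)\}$, and $\norm{\nabla\phi}_\infty$ is the largest supremum of a partial derivative.
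\item[\bf B4] \emph{Flatness:} $\E|u^*Wv|^2\ge\kappa_4\norm u^2\norm v^2$ for all $u,v\in\C^N$, where $\kappa_4>0$.
\end{itemize}
In this setting the model parameters are $P$ and $\kappa_1,\dots,\kappa_4$. The main result is Theorem~2.7 of \cite{AEK}.

\begin{theorem}[Local law]\label{thm:ll}
Assume {\bf B1}--{\bf B4}. For all $\delta,\varepsilon,\nu>0$ there is a constant $C$, depending only on these numbers and the model parameters, with the following property. With probability at least $1-CN^{-\nu}$,
\begin{equation}\label{ll}
\nmax{G(\zeta)-M(\zeta)}<\frac{N^\varepsilon}{\sqrt{N\im\zeta}},\qquad|\avg{G(\zeta)-M(\zeta)}|<\frac{N^\varepsilon}{N\im\zeta}
\end{equation}
hold simultaneously for all $\zeta\in\Hp$ with $\rho(\zeta)\ge\delta$ and $\im\zeta\ge N^{-1+\varepsilon}$.
\end{theorem}

\begin{convention}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the model parameters and on fixed quantities such as $\delta$ and $\varepsilon$. A quantity is \emph{negligible} if it is $O(N^{-\nu})$ for every $\nu$, with constants of this kind that may also depend on $\nu$. An event has \emph{very high probability} if the probability of its complement is negligible. In probabilistic statements we may and do take $N$ large. We always write $\eta:=\im\zeta$ and $\Psi:=(N\eta)^{-1/2}$.
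\end{convention}

\section{Local law for random matrices with correlations}\label{sec:ll}

We first check that Theorem~\ref{thm:stab} applies. Set $q_{xy}:=\big(\inf_\nu\kappa_3(\nu)(1+d(x,y))^{-\nu}\big)^{1/2}$. This matrix decays faster than any power of $d$, so $\nrc q\lesssim1$.

\begin{lemma}[Data pair of a random matrix]\label{lem:data}
Under {\bf B1}--{\bf B4}, $(A,\cS)$ is a data pair satisfying {\bf A1} and {\bf A2}, and
\begin{equation}\label{cov}
|\E\,w_{xu}w_{vy}|\lesssim q_{xy}q_{uv}+q_{xv}q_{uy}.
\end{equation}
\end{lemma}

\begin{proof}
Positivity and self-adjointness of $\cS$ are clear. The bound \eqref{cov} is {\bf B3} for the real and imaginary parts of the two entries. Since $\cS[R]_{xy}=N^{-1}\sum_{u,v}R_{uv}\E\,w_{xu}w_{vy}$, it gives $|\cS[R]_{xy}|\lesssim(q_{xy}+N^{-1})\nmax R$. Together with {\bf B2} this is {\bf A2}. For unit vectors $r,t$, the number $Nt^*\cS[rr^*]t=\E|t^*Wr|^2$ is at least $\kappa_4$ by {\bf B4}, and is $\lesssim\norm q^2\lesssim1$ by \eqref{cov}. Now {\bf A1} follows by diagonalizing $R$.
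\end{proof}

The resolvent solves \eqref{pert} with the \emph{error matrix}
\begin{equation}\label{D}
D:=-(N^{-1/2}W+\cS[G])G=-1-VG,\qquad V:=\zeta-A+\cS[G].
\end{equation}
Besides Theorem~\ref{thm:stab} we need two statements, proved in Sections~\ref{sec:solution} and~\ref{sec:error}.

\begin{lemma}[Vertical lines]\label{lem:lines}
Assume {\bf A1} and {\bf A2}, and let $\delta>0$. There is $\delta'\gtrsim1$ such that $\rho(\zeta)\ge\delta$ implies $|\zeta|\lesssim1$ and $\zeta+\ii t\in\D_{\delta'}$ for all $t\ge0$.
\end{lemma}

\begin{proposition}[Smallness of the error]\label{prop:error}
Assume {\bf B1}--{\bf B4}. There is $C_0\ge1$, depending only on $P$, with the following property. Fix $0<\sigma\le1/C_0$, let $|\zeta|\lesssim1$ and $\eta\ge1/N$, and let $B$ be deterministic with $\nrc B\le1$. If $\nmax{G(\zeta)}\le N^\sigma$ with very high probability, then with very high probability
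\[
\nmax{D(\zeta)}\le N^{C_0\sigma}\Psi,\qquad|\avg{BD(\zeta)}|\le N^{C_0\sigma}\Psi^2 .
\]
The constants in the conclusion depend on those in the hypothesis, but not otherwise on $\zeta$ or $B$.
\end{proposition}

We will repeatedly use the Ward identity
\begin{equation}\label{ward}
\sum_y|G_{xy}|^2=\sum_y|G_{yx}|^2=\frac{\im G_{xx}}\eta .
\end{equation}
It implies $|\partial_\eta G_{xy}|=|(G^2)_{xy}|\le\nmax G/\eta$. Hence, for each $E\in\R$,
\begin{equation}\label{mono}
\eta\mapsto\eta\,\nmax{G(E+\ii\eta)}\quad\text{is nondecreasing.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ll}]
We may assume $\varepsilon<1$. Take $\delta'$ from Lemma~\ref{lem:lines} and $c_1,c_2$ from Theorem~\ref{thm:stab} for $\D_{\delta'}$. Put $\sigma:=\varepsilon/(4C_0)$, $\eta_*:=\max\{2/c_2,1/\delta\}$ and $\Lambda:=\nmax{G-M}$. Every $\zeta$ in the theorem has $\eta\le\eta_*$, because $\pi\rho\le1/\eta$. Let $\mathbb B$ be the union of the vertical segments joining these points to the line $\eta=\eta_*$. It is a bounded subset of $\D_{\delta'}$. Set
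\[
\mathbb B_k:=\{\zeta\in\mathbb B:\eta\ge\eta_*N^{-k\sigma/2}\}.
\]
On $\{|\zeta|\lesssim1,\ \eta\ge1/N\}$ the functions $G$, $M$, $D$ and $\Psi$ are Lipschitz with deterministic constants $O(N^3)$. For $M$ this is Cauchy's estimate, and for $D$ it follows from the second formula in \eqref{D}. By a union bound over an $N^{-10}$-net, the bounds below therefore hold simultaneously on $\mathbb B_k$, up to a factor $2$, once they hold with very high probability at each of its points.

We show by induction that $\Lambda\le c_2$ on $\mathbb B_k$ with very high probability. For $k=0$ this follows from $\Lambda\le2/\eta_*$. Suppose it holds for $k$. Then $\nmax G\lesssim1$ on $\mathbb B_k$, so $\nmax G\le N^\sigma$ on $\mathbb B_{k+1}$ by \eqref{mono}. Proposition~\ref{prop:error} gives, with very high probability,
\[
\nmax D\le2N^{\varepsilon/4}\Psi\le2N^{-\varepsilon/4}\le c_1\qquad\text{on }\mathbb B_{k+1}.
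\]
Wherever in addition $\Lambda\le c_2$, Theorem~\ref{thm:stab}(ii) shows that $G=\fG(D)$, and thus
\begin{equation}\label{gap}
\Lambda\lesssim\nmax D\lesssim N^{\varepsilon/4}\Psi .
\end{equation}
So $\Lambda$ takes no value in $(c_2/2,c_2]$ on $\mathbb B_{k+1}$. It is continuous along each vertical segment and at most $c_2$ at the top. Hence $\Lambda\le c_2$ on $\mathbb B_{k+1}$.

For $k=\lceil2/\sigma\rceil$ we have $\mathbb B_k=\mathbb B$, and \eqref{gap} gives the first bound in \eqref{ll}. By Theorem~\ref{thm:stab}(iii),
\[
\avg{G-M}=\avg{JD}+O(\nmax D^2),\qquad J:=M+\cZ^*[1]^* .
\]
The matrix $J$ is deterministic and $\nrc J\lesssim1$. Proposition~\ref{prop:error} now yields $|\avg{G-M}|\lesssim N^{\varepsilon/2}\Psi^2$ at each point of $\mathbb B$ with very high probability, and hence on all of $\mathbb B$. This is the second bound.
\end{proof}

\section{The Matrix Dyson Equation}\label{sec:mde}

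In this section we assume {\bf A1} and {\bf A2}. The latter gives
\begin{equation}\label{Sbound}
\nrc A\lesssim1,\qquad\nrc{\cS[R]}\lesssim\nmax R .
\end{equation}

\subsection{The solution of the Matrix Dyson Equation}\label{sec:solution}

By {\bf A1}, the operator $\cS_0[R]:=\cS[R]-p_1\avg R$ preserves positivity. Let $M_0$ solve the MDE for the data pair $(A,\cS_0)$, and put $m_0:=\avg{M_0}$. Define
\[
\omega=\omega(\zeta):=\zeta+p_1m(\zeta)\in\Hp,\qquad\beta:=1-p_1m_0'(\omega).
\]

\begin{lemma}[Subordination]\label{lem:sub}
For all $\zeta\in\Hp$ we have $M(\zeta)=M_0(\omega)$ and
\begin{equation}\label{beta}
\re\beta\ge\frac\eta{\im\omega}+2p_1(\im m)^2 .
\end{equation}
Moreover, $\im\omega(E+\ii\eta)$ is increasing in $\eta$.
\end{lemma}

\begin{proof}
The MDE reads $-M^{-1}=\omega-A+\cS_0[M]$, so $M=M_0(\omega)$ by uniqueness. Let $m_0$ be the Stieltjes transform of the probability measure $\mu$, and put $h(t):=(t-\omega)^{-1}$. Then
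\[
\int h\,d\mu=m,\qquad\int|h|^2d\mu=\frac{\im m}{\im\omega},\qquad\int h^2d\mu=m_0'(\omega).
\]
Since $\re(h^2)=|h|^2-2(\im h)^2$ and $\im\omega=\eta+p_1\im m$, we get
\[
\re\beta=\frac\eta{\im\omega}+2p_1\int(\im h)^2d\mu .
\]
Jensen's inequality gives \eqref{beta}. Differentiating $\omega=\zeta+p_1m_0(\omega)$ shows that $\omega'=1/\beta$. Hence $\partial_\eta\im\omega=\re(1/\beta)>0$.
\end{proof}

\begin{remark}
The proof also gives $|m_0'(\omega)|\le1/p_1$, so $|m'|=|m_0'(\omega)/\beta|\le(2p_1^2(\im m)^2)^{-1}$. Thus $\rho^3$ is Lipschitz on $\Hp$, and $\rho$ extends to a $1/3$-H\"older continuous density on $\R$; compare \cite{AEK,AltEK}. We will not need this.
\end{remark}

\begin{lemma}[Bounds on the solution]\label{lem:bounds}
For $\zeta\in\D_\delta$,
\[
\norm M\lesssim(1+|\zeta|)^{-1},\qquad\norm{M^{-1}}\lesssim1+|\zeta|,\qquad|\beta|\gtrsim1 .
\]
\end{lemma}

\begin{proof}
We first show that $\norm M\lesssim1$ and $|\beta|\gtrsim1$. If $\rho>\delta/2$, this follows from $\im(-M^{-1})\ge\im\omega\ge\pi p_1\rho$ and \eqref{beta}. Otherwise $\dist(\zeta,\supp\rho)>\delta/2$. For a unit vector $u$ we have $\im u^*Mu\le N\im m$ on $\Hp$, so the probability measure representing $u^*Mu$ is supported in $\supp\rho$. Hence $|u^*Mu|\le2/\delta$, and $\norm M\le4/\delta$. Also $\im m\le4\eta/\delta^2$, so $\eta/\im\omega\gtrsim1$, and \eqref{beta} applies again.

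The two bounds on $M$ now follow from \eqref{Sbound} and the MDE, written as $\zeta M=-1+(A-\cS[M])M$ and as \eqref{MDE}, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
If $\rho(\zeta)\ge\delta$, then $\pi\delta\le\norm M\lesssim(1+|\zeta|)^{-1}$, so $|\zeta|\lesssim1$. At $\zeta'=\zeta+\ii t$, Lemma~\ref{lem:sub} gives
\[
\im\zeta'+\pi p_1\rho(\zeta')=\im\omega(\zeta')\ge\im\omega(\zeta)\ge\pi p_1\delta .
\]
As $\dist(\zeta',\supp\rho)\ge\im\zeta'$, we may take $\delta':=\frac\delta2\min\{1,\pi p_1\}$.
\end{proof}

Call a matrix $R$ \emph{fast decaying} if $|R_{xy}|\le C_\nu(1+d(x,y))^{-\nu}$ for all $\nu$, and \emph{localized} if $\norm R_{\underline\gamma}\le1$. Here $C_\nu$ and $\underline\gamma$ may depend only on $\delta$ and the model parameters. By separating the entries of modulus at most $2\gamma(0)/N$, we see that a localized matrix is the same as a fast decaying matrix plus a matrix with entries $O(1/N)$. By \eqref{vol}, localized matrices have bounded norm $\nrc\cdot$, and the sum and product of two localized matrices are localized. The following lemma is proved in the appendix.

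\begin{lemma}[Combes--Thomas estimate]\label{lem:CT}
If $K$ is localized and $\norm{K^{-1}}\lesssim1$, then $K^{-1}$ is localized.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(i)]
By \eqref{MDE}, {\bf A2} and Lemma~\ref{lem:bounds}, the matrix $K:=M^{-1}/(1+|\zeta|)$ satisfies the hypotheses of Lemma~\ref{lem:CT}. So $(1+|\zeta|)M$ is localized, and hence so is $M$.
\end{proof}

\subsection{Stability of the Matrix Dyson Equation}

The linearization of the MDE is the operator $\cB[R]:=R-M\cS[R]M$.

\begin{proposition}[Linear stability]\label{prop:lin}
For $\zeta\in\D_\delta$ the operator $\cB$ is invertible, and
\[
\norm{\cB^{-1}[T]}\lesssim\norm T,\qquad\nmax{\cB^{-1}[T]}\lesssim\nmax T .
\]
\end{proposition}

\begin{proof}
We first invert $\cB_0[R]:=R-M\cS_0[R]M$. For $Q>0$ write $\norm R_Q:=\norm{Q^{-1/2}RQ^{-1/2}}$. Let $Q_1:=\im M$ and $Q_2:=\im(-M^{-1})$. Then
\[
Q_1=MQ_2M^*=M^*Q_2M .
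\]
Thus $Q_1^{-1/2}MQ_2^{1/2}$ and $Q_2^{1/2}MQ_1^{-1/2}$ are unitary, and
\begin{equation}\label{iso}
\norm{MRM}_{Q_1}=\norm R_{Q_2}\qquad\text{for all }R.
\end{equation}
The imaginary part of the MDE is $Q_2=\eta+\cS[Q_1]=\im\omega+\cS_0[Q_1]$. By {\bf A1},
\begin{equation}\label{Q2}
\im\omega\le Q_2\le\frac{P_1}{p_1}\im\omega,\qquad\text{and therefore}\qquad\cS_0[Q_1]\le\Big(1-\frac{p_1}{P_1}\Big)Q_2 .
\end{equation}
Apply (F3) to the map $R\mapsto Q_2^{-1/2}\cS_0[Q_1^{1/2}RQ_1^{1/2}]Q_2^{-1/2}$. Together with \eqref{iso} this gives
\[
\norm{M\cS_0[R]M}_{Q_1}=\norm{\cS_0[R]}_{Q_2}\le\Big(1-\frac{p_1}{P_1}\Big)\norm R_{Q_1}.
\]
So $\cB_0$ is inverted by a geometric series in the norm $\norm\cdot_{Q_1}$. Since $Q_1=MQ_2M^*$, we have $\norm{Q_1}\norm{Q_1^{-1}}\lesssim1$ by \eqref{Q2} and Lemma~\ref{lem:bounds}. Hence $\norm{\cB_0^{-1}[T]}\lesssim\norm T$.

Differentiating the MDE for $M_0$ at $\omega$ gives $\cB_0[M_0'(\omega)]=M^2$. In particular $\norm{M_0'(\omega)}\lesssim1$. As $\cB[R]=\cB_0[R]-p_1\avg RM^2$, the equation $\cB[R]=T$ is equivalent to
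\[
R=\cB_0^{-1}[T]+p_1\avg R\,M_0'(\omega).
\]
Taking the trace yields $\beta\avg R=\avg{\cB_0^{-1}[T]}$. Since $|\beta|\gtrsim1$, this proves invertibility and the first bound. The second bound follows from the first, \eqref{Sbound} and the identity $\cB^{-1}[T]=T+\cB^{-1}[M\cS[T]M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(ii) and (iii)]
Let $\cL[T]:=\cB^{-1}[MT]$. With $\fG=M+R$, equation \eqref{pert} is equivalent to
\begin{equation}\label{fix}
R=\cL\big[D+\cS[R]R\big].
\end{equation}
By part (i), Proposition~\ref{prop:lin} and \eqref{Sbound}, there is $C_1\lesssim1$ such that
\[
\nmax{\cL[T]}\le C_1\nmax T,\qquad\nmax{\cS[R]T}\le C_1\nmax R\nmax T .
\]
Put $c_2:=1/(4C_1^2)$. For $\nmax D\le c_2/(2C_1)$, the right side of \eqref{fix} maps the ball $\nmax R\le c_2$ into itself with Lipschitz constant $1/2$. The unique fixed point is $2C_1$-Lipschitz in $D$. It is a uniform limit of polynomials in $D$, hence analytic. This proves (ii) with $c_1:=c_2/(4C_1)$. Equation \eqref{fix} also gives $\nmax{R-\cL[D]}\lesssim\nmax D^2$.

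It remains to bound $\cZ[R]:=\cL[R]-MR=M\cS[\cL[R]]M$ and its adjoint. For $X:=\cL[R]$ and $Y:=\cB^{-1}[MT^*M]$ we have
\[
\avg{T^*\cZ[R]}=\avg{\cB[Y]\,\cS[X]}=\avg{\cS[Y]\,\cB[X]}=\avg{\cS[Y]MR},
\]
so $\cZ^*[T]=M^*\cS[Y]^*$. If $\nmax R,\nmax T\le1$, then $X$ and $Y$ have bounded entries, so $\cS[X]$ and $\cS[Y]$ are localized by {\bf A2}. Hence $\cZ[R]$ and $\cZ^*[T]$ are localized. Enlarging $\underline\gamma$ gives (iii).
\end{proof}

\section{Estimating the error term}\label{sec:error}

We now prove Proposition~\ref{prop:error}. Let $\ell:=N^\sigma$ with $\sigma\le1/(8P+8)$. We write $X\preceq Y$ if $X\le C\ell^{C'}Y$, where \emph{$C'$ depends only on $P$}. The constant $C$ may depend on all fixed quantities, including $\sigma$ and the exponents $p$ and $\nu$ below. The assumptions on $\zeta$ give
\[
N^{-1/2}\lesssim\Psi\le1,\qquad\norm G\le\eta^{-1}=N\Psi^2 .
\]

\subsection{Approximate integration by parts}

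For a smooth function $f$ on the complex Hermitian matrices, define $\partial_{uv}f$ by requiring that the derivative in any Hermitian direction $U$ equal $\sum_{u,v}U_{uv}\partial_{uv}f$. We use this also when $H$ is real. Then $\partial_{uv}G_{xy}=-G_{xu}G_{vy}$ and $\partial_{uv}\bar f=\overline{\partial_{vu}f}$.

For $a,b\in\X$ define the neighbourhood
\[
\cN_{ab}:=\big(B_{2\ell}(a)\times B_{2\ell}(b)\big)\cup\big(B_{2\ell}(b)\times B_{2\ell}(a)\big),
\]
and define $\cN'_{ab}\subseteq\cN_{ab}$ in the same way with radius $\ell$. By \eqref{vol}, $|\cN_{ab}|\le2(2\ell)^{2P}\preceq1$, and each pair $(u,v)$ lies in $\preceq1$ of the sets $\cN_{ab}$. By {\bf B3},
\begin{equation}\label{tail}
\sum_{(u,v)\notin\cN'_{ab}}|\E\,w_{ab}w_{uv}|\quad\text{is negligible.}
\end{equation}
Let $\cH_{ab}$ be the convex set of matrices $H+N^{-1/2}U$, where $U=U^*$ is supported in $\cN_{ab}$ and $\nmax U\le\ell$. We measure derivatives by the random variables
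\[
[f]^{(k)}_{ab}:=\sup_{H'\in\cH_{ab}}\ \max_{(u_i,v_i)\in\cN_{ab}}|\partial_{u_1v_1}\cdots\partial_{u_kv_k}f(H')|,\qquad k=0,1,2 .
\]

\begin{lemma}[Integration by parts]\label{lem:ibp}
Suppose that $f$ and its first two derivatives are bounded everywhere by a fixed power of $N$. Then for every $\nu$,
\[
\Big|\E\,w_{ab}f(H)-N^{-1/2}\sum_{u,v}(\E\,w_{ab}w_{uv})\,\E\,\partial_{uv}f(H)\Big|\preceq N^{-1}\E[f]^{(2)}_{ab}+N^{-\nu}.
\]
\end{lemma}

\begin{proof}
Let $H_1$ and $H_2$ be obtained from $H$ by setting the entries of $W$ to zero on $\cN'_{ab}$ and on $\cN_{ab}$, respectively. On the event $\nmax W\le\ell$ both lie in $\cH_{ab}$, and Taylor's formula gives
\begin{align}
\Big|f(H)-f(H_1)-N^{-1/2}\sum_{(u,v)\in\cN'_{ab}}w_{uv}\,\partial_{uv}f(H_2)\Big|&\preceq N^{-1}[f]^{(2)}_{ab},\label{T1}\\
\max_{(u,v)\in\cN_{ab}}|\partial_{uv}f(H_2)-\partial_{uv}f(H)|&\preceq N^{-1/2}[f]^{(2)}_{ab}.\label{T2}
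\end{align}
By {\bf B1} and the polynomial bounds on $f$, the complementary event contributes negligibly to all expectations.

The random entries of $H_1$ are at $d_2$-distance more than $\ell$ from $\{(a,b),(b,a)\}$. Those of $H_2$ are at distance more than $\ell$ from $\cN'_{ab}$. Therefore
\[
\E\,w_{ab}f(H_1)=\Cov(w_{ab},f(H_1))\qquad\text{and}\qquad\Cov\big(w_{ab}w_{uv},\partial_{uv}f(H_2)\big),\quad(u,v)\in\cN'_{ab},
\]
are negligible by {\bf B3}, where $\Cov(X,Y)=\E XY-\E X\,\E Y$. To apply {\bf B3}, split into real and imaginary parts and extend $f$ to all matrices by taking Hermitian parts. Also cut off $w_{ab}w_{uv}$ smoothly where one factor exceeds $N$ in modulus. This makes its gradient $O(N)$, and the error is negligible by {\bf B1}.

Now multiply the expansion \eqref{T1} by $w_{ab}$ and take expectations. The term with $f(H_1)$ drops out and the other terms factorize, up to negligible errors. Finally, replace $H_2$ by $H$ using \eqref{T2}, and extend the sum to all $(u,v)$ using \eqref{tail}.
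\end{proof}

\subsection{Bounds on derivatives}

We treat the two estimates of Proposition~\ref{prop:error} together. With $(e_x)$ the standard basis, consider the two cases
\[
\begin{array}{llll}
\text{(entry)}&I=\{x\},&B=e_ye_x^T,&\theta=\Psi;\\[2pt]
\text{(average)}&I=\X,&\nrc B\le1,&\theta=\Psi^2 .
\end{array}
\]
In either case put
\[
F:=\frac1{|I|}\sum_{a\in I}(DB)_{aa},\qquad g_{ab}:=(GB)_{ba}.
\]
Thus $F=D_{xy}$ or $F=\avg{BD}$, and the goal is to show that $F$ has size $\theta$. We regard $F$ and $g_{ab}$ as functions of a Hermitian matrix through $D=-1-VG$, with $A$ and $\cS$ held fixed. Let $F^{(k)}$ and $g^{(k)}$ denote the families $[F]^{(k)}_{ab}$ and $[g_{ab}]^{(k)}_{ab}$, indexed by $(a,b)\in I\times\X$. For such a family set
\[
\nav X:=\Big(\frac1{N|I|}\sum_{a\in I}\sum_b|X_{ab}|^2\Big)^{1/2}.
\]

\begin{lemma}[Derivative bounds]\label{lem:der}
On the event $\nmax G\le\ell$, in both cases and uniformly in $(a,b)$,
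\begin{gather}
g^{(0)}+g^{(1)}\preceq1,\qquad\nav{g^{(0)}}\preceq\Psi,\qquad\nav{g^{(2)}}\preceq\theta/\Psi,\label{gb}\\
F^{(1)}+F^{(2)}\preceq\theta^2/\Psi^2,\qquad\nav{F^{(1)}}\preceq\theta^2/\Psi .\label{Fb}
\end{gather}
\end{lemma}

\begin{proof}
Let $G'$ be the resolvent of $H'\in\cH_{ab}$. The identity $G'=G-G(H'-H)G'$ gives $\nmax{G'-G}\le|\cN_{ab}|\ell^2N^{-1/2}\nmax{G'}$, and the prefactor is $O(N^{-1/4})$. Hence
\begin{equation}\label{close}
\nmax{G'}\le2\ell,\qquad\nmax{G'-G}\preceq N^{-1/2}\lesssim\Psi .
\end{equation}
Consequently the following hold at every point of $\cH_{ab}$.
\begin{itemize}
\item[(a)] The matrices $G$ and $GB$ and their first two derivatives are $\preceq1$ in $\nmax\cdot$. By {\bf A2}, the matrices $V$ and $\cS[GB]$ and their first two derivatives are $\preceq1$ in $\nrc\cdot$.
\item[(b)] By \eqref{ward}, the rows and columns of $G$ have Euclidean norm $\preceq\sqrt N\Psi$. The same then holds for the columns of $GB$ and the rows of $VG$. In particular $\nhs G+\nhs{GB}\preceq N\Psi$.
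\end{itemize}
In the average case we also use that, by the bounded overlap of the symmetric sets $\cN_{ab}$, every matrix $R$ satisfies
\begin{equation}\label{overlap}
\Big\lVert\max_{(u,v)\in\cN_{ab}}|R_{uv}|\Big\rVert_{\mathrm{av}}\preceq N^{-1}\nhs R .
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{gb}.}
By (a), $g^{(k)}\preceq1$ for $k\le2$. By \eqref{close}, $g^{(0)}_{ab}\preceq|(GB)_{ba}|+\Psi$, so $\nav{g^{(0)}}\preceq\Psi$ by (b). This settles the entry case, where $\theta/\Psi=1$.

In the average case we need a factor $\Psi$ from $g^{(2)}$. A second derivative of $g_{ab}$ is a sum of two products of the form
\[
G_{bu}\,G_{vu'}\,(GB)_{v'a},\qquad(u,v),(u',v')\in\cN_{ab}.
\]
At least one of the three factors has its index pair in $\cN_{ab}$. Indeed, if $u\in B_{2\ell}(a)$ it is the first, and if $v'\in B_{2\ell}(b)$ it is the third. Otherwise $v\in B_{2\ell}(a)$ and $u'\in B_{2\ell}(b)$, and it is the second. By (a) and \eqref{close},
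\[
g^{(2)}_{ab}\preceq\Psi+\max_{(u,v)\in\cN_{ab}}\big(|G_{uv}|+|(GB)_{uv}|\big).
\]
Now $\nav{g^{(2)}}\preceq\Psi$ follows from \eqref{overlap} and (b).

\smallskip\noindent\emph{Proof of \eqref{Fb}.}
Moving the base point within $\cH_{ab}$ changes a first derivative of $F$ by $\preceq\Psi F^{(2)}$. So, given the first bound in \eqref{Fb}, it suffices to prove the second for the derivatives at $H$ itself. From $D=-1-VG$ we get
\begin{equation}\label{dD}
\partial_{uv}D=VGe_ue_v^TG+\cS[Ge_ue_v^TG]\,G .
\end{equation}

In the entry case, $F^{(1)}+F^{(2)}\preceq1$ by (a). Summing \eqref{cov} shows that $\norm{\cS[rt^T]}_\infty\lesssim N^{-1}\norm r_{\ell^1}\norm t_{\ell^\infty}$ for all vectors $r,t$. Since $\norm{Ge_u}_{\ell^1}\preceq N\Psi$ by (b), the last term of \eqref{dD} has entries $\preceq\Psi$. The first term contributes $(VG)_{xu}G_{vy}$ to $\partial_{uv}F$, and for $(u,v)\in\cN_{xb}$ one of $u,v$ lies in $B_{2\ell}(b)$. Thus
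\[
\max_{(u,v)\in\cN_{xb}}|\partial_{uv}F|\preceq\Psi+\sum_{c\in B_{2\ell}(b)}\big(|(VG)_{xc}|+|G_{cy}|\big).
\]
By (b) and \eqref{vol}, the root mean square of the right side over $b$ is $\preceq\Psi$, as required.

In the average case, \eqref{dD} and the symmetry of $\cS$ give
\[
N\partial_{uv}F=(GTG)_{vu},\qquad T:=BV+\cS[GB],
\]
and then
\[
N\partial_{u'v'}\partial_{uv}F=-G_{vu'}(GTG)_{v'u}-(GTG)_{vu'}G_{v'u}+(G(\partial_{u'v'}T)G)_{vu}.
\]
By (a), $\norm T+\norm{\partial_{u'v'}T}\preceq1$. By (b), $\nmax{GRG}\preceq N\Psi^2\norm R$ for every $R$. Hence $F^{(1)}+F^{(2)}\preceq\Psi^2$. Finally, by \eqref{overlap},
\[
\Big\lVert\max_{(u,v)\in\cN_{ab}}|\partial_{uv}F|\Big\rVert_{\mathrm{av}}\preceq N^{-2}\nhs{GTG}\le N^{-2}\norm G\norm T\nhs G\preceq\Psi^3 .\qedhere
\]
\end{proof}

\subsection{The moment estimate}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Fix an integer $p\ge2$ and let $\Phi:=F^{p-1}\bar F^p$. By the first formula in \eqref{D},
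\begin{equation}\label{start}
\E|F|^{2p}=-\frac1{|I|}\sum_{a\in I}\Big(N^{-1/2}\sum_b\E\,w_{ab}g_{ab}\Phi+\E\,(\cS[G]GB)_{aa}\Phi\Big).
\end{equation}
The function $f=g_{ab}\Phi$ is a polynomial in the entries of $G$ and $\bar G$, and $\norm G\le N$ for every Hermitian matrix. So Lemma~\ref{lem:ibp} applies to it. The terms in which the derivative falls on $g_{ab}$ cancel the last term of \eqref{start} exactly, because
\[
\frac1N\sum_{b,u,v}(\E\,w_{ab}w_{uv})\,\partial_{uv}g_{ab}=-\frac1N\sum_{b,u,v}(\E\,w_{ab}w_{uv})\,G_{bu}(GB)_{va}=-(\cS[G]GB)_{aa}.
\]
When the derivative falls on $\Phi$, we restrict the sum to $\cN_{ab}$ by \eqref{tail}. Using $N^{-1/2}\lesssim\Psi$, we obtain
\begin{equation}\label{after}
\E|F|^{2p}\preceq\E\,\frac1{N|I|}\sum_{a\in I}\sum_b\Big(g^{(0)}_{ab}[\Phi]^{(1)}_{ab}+\Psi\,[g_{ab}\Phi]^{(2)}_{ab}\Big)+N^{-\nu}.
\end{equation}

The event $\nmax G>\ell$ contributes negligibly to the right side, so we work on its complement. By \eqref{Fb}, $F$ varies on $\cH_{ab}$ by $\preceq\Psi F^{(1)}\preceq\theta^2/\Psi\le\theta$. Hence there is a deterministic $\hat\theta$ with $\theta\le\hat\theta\preceq\theta$ such that
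\[
F^{(0)}\le Y:=|F|+\hat\theta\qquad\text{for all }(a,b).
\]
By the Leibniz rule, the summand in \eqref{after} is at most a $p$-dependent constant times
\[
\Psi g^{(2)}\,Y^{2p-1}+\Big(g^{(0)}F^{(1)}+\Psi g^{(1)}F^{(1)}+\Psi g^{(0)}F^{(2)}\Big)Y^{2p-2}+\Psi g^{(0)}(F^{(1)})^2\,Y^{2p-3}.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:der}, the averages over $(a,b)$ of the five coefficients are, in order, $\preceq$
\[
\Psi\cdot\frac\theta\Psi=\theta,\qquad\Psi\cdot\frac{\theta^2}\Psi=\theta^2,\qquad\Psi\cdot\frac{\theta^2}\Psi=\theta^2,\qquad\Psi\cdot\Psi\cdot\frac{\theta^2}{\Psi^2}=\theta^2,\qquad\Psi\cdot\frac{\theta^4}{\Psi^2}\le\theta^3 .
\]
Since $\theta\le Y$, all five terms are $\preceq\theta Y^{2p-1}$. Choose $\nu$ with $N^{-\nu}\le\theta^{2p}$. By H\"older's inequality, $\xi:=(\E|F|^{2p})^{1/2p}$ satisfies
\[
\xi^{2p}\preceq\theta\,(\xi+\hat\theta)^{2p-1}.
\]
Either $\xi\le\hat\theta$, or this inequality gives $\xi\preceq\theta$. In both cases $\xi\le C(p)\ell^{C'}\theta$, with $C'$ depending only on $P$. As $p$ is arbitrary, Markov's inequality shows that $|F|\le\ell^{C'+1}\theta$ with very high probability. In the entry case we take a union bound over $x$ and $y$. This proves the proposition with $C_0:=\max\{C'+1,8P+8\}$.
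\end{proof}

\appendix
\section{Appendix}

The proof below uses the weight method of Combes and Thomas \cite{CT}. As in \cite{AEK}, the point is to show that the fast decaying part of $K$ is itself invertible. Here one weighted inequality gives both this fact and the decay of the inverse.

\begin{proof}[Proof of Lemma~\ref{lem:CT}]
If $N\lesssim1$, then $\nmax{K^{-1}}\lesssim1/N$ and there is nothing to prove, so let $N$ be large. Write $K=K_0+T$ with $K_0$ fast decaying and $\nmax T\lesssim1/N$. For $x\in\X$, an integer $s>P$ and $L\ge1$, let $\chi$ be the diagonal matrix with entries $\chi_y:=(1+d(x,y)/L)^{-s}$. Then $\chi_x=1$ and $\tr\chi\le C_sL^s$. For $d(y,u)<\infty$, the triangle inequality gives
\[
|\chi_y-\chi_u|\le\big((1+d(y,u)/L)^s-1\big)\chi_u\le\frac sL(1+d(y,u))^s\chi_u .
\]
By the Schur test, $\norm{(K_0\chi-\chi K_0)v}\le C_sL^{-1}\norm{\chi v}$ for all $v\in\C^N$. Also $\norm{T\chi v}\lesssim N^{-1/2}(\tr\chi)\norm v_{\ell^\infty}$. We insert these two bounds into
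\[
\norm{\chi v}\lesssim\norm{K\chi v}\le\norm{\chi K_0v}+\norm{(K_0\chi-\chi K_0)v}+\norm{T\chi v},
\]
and choose $L=L(s)$ large enough to absorb the commutator. The result is
\begin{equation}\label{weighted}
|v_x|\le\norm{\chi v}\le C_s\big(\norm{\chi K_0v}+N^{-1/2}\norm v_{\ell^\infty}\big).
\end{equation}

Fix one value of $s$. Since $\norm{\chi K_0v}\lesssim\norm{K_0v}_{\ell^\infty}$, maximizing over $x$ gives $\norm v_{\ell^\infty}\lesssim\norm{K_0v}_{\ell^\infty}$. So $K_0$ is invertible and $\norm{K_0^{-1}}_\infty\lesssim1$. The same argument for $K^*$ gives $\norm{K_0^{-1}}_1\lesssim1$, and hence $\norm{K_0^{-1}}\lesssim1$.

We may therefore repeat the derivation of \eqref{weighted} with $K_0$ in place of $K$, for any $s>P$. Now the last term is absent. Taking $v=K_0^{-1}e_y$ gives $|(K_0^{-1})_{xy}|\le C_s\chi_y$, so $K_0^{-1}$ is fast decaying. Finally,
\[
K^{-1}-K_0^{-1}=-K_0^{-1}\big(T-TK^{-1}T\big)K_0^{-1}.
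\]
The rows and columns of $T$ have Euclidean norm $O(N^{-1/2})$, so $\nmax{TK^{-1}T}\lesssim1/N$. Thus $\nmax{K^{-1}-K_0^{-1}}\lesssim1/N$, and $K^{-1}$ is localized.
\end{proof}

\end{document}
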